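\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\bf Blow up without wave interactions for a $2\times2$ system of gas-solid chromatography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bourdarias, Gisclon and Junca proved that the velocity in the $2\times2$ Pressure Swing Adsorption
system can blow up at the characteristic boundary $\{t=0\}$ although the data are bounded. We give a
short, self-contained proof of their theorem. Shocks and rarefactions are emitted from a geometric
sequence of points, so that each wave leaves the domain before it can meet another one. The solution
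is then explicit everywhere, and no front tracking, compactness or uniqueness argument is needed. Two
of the four original assumptions are not used.
\end{abstract}

\noindent{\bf AMS Classification}: 35L65, 35L67, 35B44.

\medskip
\noindent{\bf Key words}: conservation laws, entropy solutions, blow up, characteristic boundary,
gas chromatography, explicit solutions.

\section{Introduction}

The subject of this note is the blow up of the velocity in an isothermal model of Pressure Swing
Adsorption (PSA). Two gases, with concentrations $c$ and $1-c$, flow through a column with a common
velocity $u$. The adsorbed amounts are given functions $q_1(c)$ and $q_2(c)$, the isotherms. They are
of class $C^2$ on $[0,1]$ and satisfy
\begin{equation}\label{mono}
q_1'\geq 0\geq q_2'.
\end{equation}
With $h=q_1+q_2$ and $I=c+q_1$, the mass balances form the PSA system
\begin{equation}\label{psa}
\dx u+\dt h(c)=0,\qquad \dx(uc)+\dt I(c)=0,\qquad t>0,\ x>0.
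\end{equation}
One prescribes the initial concentration and the state at the inlet:
\begin{equation}\label{data}
c(0,x)=c_0(x),\qquad c(t,0)=c_b(t),\qquad u(t,0)=u_b(t),
\end{equation}
where $0\leq c_0,c_b\leq1$ and $\inf u_b>0$.

Entropy solutions exist when the concentration data have bounded variation \cite{BGJ07}. In
\cite[Theorem 4.1]{BGJ10}, Bourdarias, Gisclon and Junca showed that, for a class of isotherms, bounded
data can produce a velocity which is unbounded near a point $(t,x)=(0,X_\infty)$. In their example
$c_0$ jumps infinitely often between two values. It emits shocks and rarefactions in turn, and each pair
of waves multiplies $u$ by a factor $R>1$. We keep this mechanism. The hard part of their proof is to
continue the solution once the waves have met. It uses front tracking, interaction rules, a passage to
the limit, the regularity of the limit, and a uniqueness theorem which allows the solutions with
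finitely many waves to be patched together. A separate study of the Temple class gives $R>1$.

The same authors and Peng later identified $BV^{1/3}$ as the critical space for the problem, and gave
a Lagrangian formulation in which the system is triangular \cite{BGJP}.\footnote{That paper is known to
us through its abstract and the accounts in \cite{BCGJ,GGJJ}; we have not compared its proof of
criticality with ours.} Bourdarias, Choudhury, Guelmame and Junca \cite{BCGJ} obtained a blow up below
$BV^{1/3}$ for a model triangular system with the Burgers flux, by following the solution up to the
first interactions. Their example builds on explicit scalar solutions made of infinitely many separated
waves with amplitudes tending to zero \cite{AGV,GGJJ}. So the idea of keeping waves apart is not new.

Our observation is that in the theorem of \cite{BGJ10} \emph{all} interactions can be avoided, for all
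times and with waves of fixed amplitude. The solution is only required for $x<X_\infty$, and the points
of emission $x_k$ are at our disposal. A wave of slope $s$ issued from $x_k$ leaves the domain at time
$s\,(X_\infty-x_k)$. Consecutive slopes have bounded ratios. Hence, if $X_\infty-x_k$ is a geometric
sequence with small ratio, the exit times decrease and no two waves cross.

Section \ref{secPSA} contains the definitions and the verification of one rarefaction and one shock.
Section \ref{secBU} assembles these waves and proves the theorem. No outside result is used in the proof.

\section{The PSA system}\label{secPSA}

\subsection{General properties}

As in \cite{BGJ07,BGJ10}, let
\[
f=q_1-c\,h,\qquad H=1+(1-c)\,q_1'-c\,q_2',\qquad G(c)=\exp\Big(-\int_0^c\frac{h'}{H}\Big).
\]
Put $M=1+\max|q_1'|+\max|q_2'|$. These definitions and \eqref{mono} give
\begin{equation}\label{ident}
1\leq H\leq M,\qquad H=1+h+f',\qquad h'G+HG'=0.
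\end{equation}
With $x$ as the evolution variable, the eigenvalues of \eqref{psa} are $0$ and $\lambda=H(c)/u$, and
$c$ and $W=u\,G(c)$ are Riemann invariants.

A \emph{weak entropy solution} on $[0,T]\times[0,X_\infty[$ is a locally bounded pair $(u,c)$, with
$u>0$ and $0\leq c\leq1$, which takes the data \eqref{data} as traces in $L^1_{loc}$ and satisfies
\begin{equation}\label{ent}
\dx\big(u\,\psi(c)\big)+\dt Q(c)\leq0,\qquad\text{where } Q'=h'\psi+H\psi',
\end{equation}
in the sense of distributions in the interior, for every convex $\psi\in C^2([0,1])$. This is the
entropy condition of \cite{BGJ07,BGJ10}. It contains the equations \eqref{psa}, since $\psi=\pm1$ gives
$Q=\pm h$ and $\psi=\pm c$ gives $Q=\pm I$.

\subsection{The two elementary waves}

Fix $a\neq b$ in $[0,1]$, let $J$ be the closed interval between them, and suppose that
\begin{equation}\label{ab}
(b-a)\,f''<0\quad\text{on }J.
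\end{equation}
The waves joining $a$ and $b$ are known \cite{BGJ07}. We check them directly.

Let $K=HG>0$. By \eqref{ident}, $K'=(h'+f'')\,G-h'G=f''G$. Thus $K(b)<K(a)$, and $K$ is a $C^1$
diffeomorphism from $J$ onto $[K(b),K(a)]$. Let $C$ be its inverse, extended by $C(z)=b$ for
$z\leq K(b)$ and by $C(z)=a$ for $z\geq K(a)$.

\begin{proposition}[Rarefaction]\label{fan}
For $w>0$ and $y\in\mathbb R$, the pair
\[
c=C\Big(\frac{w\,t}{x-y}\Big),\qquad u=\frac{w}{G(c)}
\]
satisfies \eqref{ent} with equality in $\{x>y\}$.
\end{proposition}

\begin{proof}
The pair is locally Lipschitz, so it is enough to compute in the open sector where it is not constant.
There $c$ is constant along the rays, whose slope is $t/(x-y)=K(c)/w=H(c)/u$. Hence
$u\,\dx c=-H\,\dt c$. Since $G'/G=-h'/H$, we get $\dx u=(h'/H)\,u\,\dx c=-h'\,\dt c$. Therefore
$\dx(u\psi)=-(h'\psi+H\psi')\,\dt c=-\dt Q$.
\end{proof}

For the shock, write $[\varphi]=\varphi(b)-\varphi(a)$ and set
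\[
\sigma=\frac{[f]}{b-a},\qquad A=1+\sigma+h(a),\qquad B=1+\sigma+h(b).
\]
Let $D(c)=f(c)-f(a)-\sigma\,(c-a)$ be the gap between $f$ and its chord. It vanishes at $a$ and $b$.
By \eqref{ab}, $(b-a)\,D>0$ in the interior of $J$.

\begin{proposition}[Shock]\label{shock}
We have $1\leq A,B\leq M$. For every $\psi\in C^2([0,1])$, with $Q$ as in \eqref{ent},
\begin{equation}\label{diss}
[Q]-B\,\psi(b)+A\,\psi(a)=-\int_J|D|\,\psi''.
\end{equation}
For $s>0$ and $y\in\mathbb R$, the following pair satisfies \eqref{ent}:
\[
(u,c)=(B/s,\,b)\ \text{ if } t>s\,(x-y),\qquad (u,c)=(A/s,\,a)\ \text{ if } t<s\,(x-y).
\]
\end{proposition}

\begin{proof}
Substituting $f=q_1-ch$ in $\sigma$ gives
\[
A=1+(1-b)\frac{[q_1]}{b-a}-b\,\frac{[q_2]}{b-a},\qquad
B=1+(1-a)\frac{[q_1]}{b-a}-a\,\frac{[q_2]}{b-a},
\]
and the bounds follow from \eqref{mono}. Next, $H=1+\sigma+h+D'$, so that
\[
Q'=\big((1+\sigma+h)\,\psi\big)'+D'\psi'.
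\]
Integrate from $a$ to $b$. Since $\int_a^bD'\psi'=-\int_a^bD\,\psi''=-\int_J|D|\,\psi''$, we obtain
\eqref{diss}. Finally, for the given pair,
\[
\dx\big(u\,\psi(c)\big)+\dt Q(c)=\big([Q]-B\,\psi(b)+A\,\psi(a)\big)\,\delta\big(t-s(x-y)\big),
\]
which is nonpositive for convex $\psi$ by \eqref{diss}.
\end{proof}

The inequality $D(c)/(c-a)\geq0$ says that this shock also satisfies Liu's condition in the form used
in \cite{BGJ10}. The argument for $A,B\geq1$ appears in \cite{BGJ17}. The right side of \eqref{diss}
is the classical entropy production of a scalar shock with flux $f$.

\subsection{Main assumptions}

The assumptions of \cite{BGJ10} are
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
(H1) & $G''<0$ on $[0,1]$, & (H2) & $h'\neq0$ on $[0,1]$,\\
(H3) & $f''\neq0$ on $[0,1]$, & (H4) & \eqref{psa} is not a Temple system.
\end{tabular}
\end{center}
We need only (H1) and (H3). They hold, for example, when $q_1=2c+c^2$ and $q_2=0$, since then
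$G''=-2G/H^2$ and $f''=-2-6c$. Under (H3), any two distinct concentrations can be labelled $a$ and $b$
so that \eqref{ab} holds.

\section{The blow up solution}\label{secBU}

\subsection{Main result}

\begin{theorem}[Blow up of the velocity]\label{main}
Assume {\rm(H1)} and {\rm(H3)}. Let $T,X_\infty,u_0>0$ and $0<\theta<1/M$, and let $a,b\in[0,1]$
satisfy \eqref{ab}. Put $x_k=(1-\theta^k)X_\infty$ and take the data
\begin{equation}\label{ourdata}
u_b\equiv u_0,\qquad c_b\equiv b,\qquad
c_0(x)=\begin{cases}a&\text{if } x_{2n}<x<x_{2n+1}\text{ for some }n\geq0,\\ b&\text{otherwise.}\end{cases}
\end{equation}
Then \eqref{psa}--\eqref{data} has a weak entropy solution on $[0,T]\times[0,X_\infty[$ with
$u(t,x)\to+\infty$ as $(t,x)\to(0,X_\infty)$. In particular,
\[
\|u\|_{L^\infty((0,T)\times(0,X_\infty))}=+\infty.
\]
Moreover:
\begin{itemize}
\item[(i)] outside any neighborhood of $(0,X_\infty)$, the solution is bounded and consists of finitely
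many constant states and rarefaction fans;
\item[(ii)] for every $X<X_\infty$, $u$ and $c$ belong to
$L^\infty(0,T;BV(0,X))\cap L^\infty(0,X;BV(0,T))$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 4.1]{BGJ10}. As in that paper, the data can be arbitrarily small, $c$ stays
bounded, and strict hyperbolicity is lost only at $(0,X_\infty)$, where $\lambda=H(c)/u$ tends to $0$.

\subsection{The amplification factor}

The shock of Proposition \ref{shock}, crossed in the direction of increasing $x$, multiplies
$W=u\,G(c)$ by
\[
R=\frac{A\,G(a)}{B\,G(b)}.
\]
The rarefaction then brings $c$ back from $a$ to $b$ and leaves $W$ unchanged.

\begin{lemma}\label{amp}
Under {\rm(H1)}, $R>1$.
\end{lemma}

\begin{proof}
For $\psi=G$ we have $Q'=0$ by \eqref{ident}. So \eqref{diss} reads
$A\,G(a)-B\,G(b)=-\int_J|D|\,G''>0$.
\end{proof}

\subsection{Waves which never meet}

For $n\geq0$ let $W_n=R^n\,u_0\,G(b)$. With $z_+=\max(z,0)$, define on $[0,X_\infty]$
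\begin{gather*}
S_n(x)=\frac{B\,G(b)}{W_n}\,(x-x_{2n})_+=\frac{A\,G(a)}{W_{n+1}}\,(x-x_{2n})_+,\\
\alpha_n(x)=\frac{K(a)}{W_{n+1}}\,(x-x_{2n+1})_+,\qquad
\beta_n(x)=\frac{K(b)}{W_{n+1}}\,(x-x_{2n+1})_+.
\end{gather*}
The $n$-th shock will lie on $t=S_n(x)$, and the $n$-th fan between $t=\beta_n(x)$ and $t=\alpha_n(x)$
(Figure \ref{fig}).

\begin{lemma}\label{order}
On $[0,X_\infty]$ we have $S_0\geq\alpha_0\geq\beta_0\geq S_1\geq\alpha_1\geq\beta_1\geq\cdots$, and
each inequality is strict wherever its left side is positive.
\end{lemma}

\begin{proof}
From $x-x_{k+1}=\theta\,(x-x_k)-(1-\theta)(X_\infty-x)$ we get $(x-x_{k+1})_+\leq\theta\,(x-x_k)_+$ for
$x\leq X_\infty$. Hence
\[
\alpha_n\leq\theta\,\frac{H(a)}{A}\,S_n,\qquad
\beta_n=\frac{K(b)}{K(a)}\,\alpha_n,\qquad
S_{n+1}\leq\theta\,\frac{B}{H(b)}\,\beta_n.
\]
The first and third factors are at most $\theta M<1$, and $K(b)<K(a)$.
\end{proof}

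\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!30] (4,0)--(10,3.3)--(10,2.2)--cycle;
\fill[gray!30] (7.84,0)--(10,1.03)--(10,0.69)--cycle;
\draw[->] (0,0)--(11,0) node[right]{$x$};
\draw[->] (0,0)--(0,4.8) node[above]{$t$};
\draw[dashed] (10,0)--(10,4.8);
\draw[very thick] (0,0)--(10,4.6) node[right]{$S_0$};
\draw (4,0)--(10,3.3) node[right]{$\alpha_0$};
\draw (4,0)--(10,2.2) node[right]{$\beta_0$};
\draw[very thick] (6.4,0)--(10,1.45) node[right]{$S_1$};
\draw (7.84,0)--(10,1.03);
\draw (7.84,0)--(10,0.69);
\draw[very thick] (8.7,0)--(10,0.45) node[right]{$S_2$};
\node[below] at (0,0) {$x_0$};
\node[below] at (4,0) {$x_1$};
\node[below] at (6.4,0) {$x_2$};
\node[below] at (7.84,0) {$x_3$};
\node[below] at (8.7,0) {$x_4$};
\node[below] at (10,0) {$X_\infty$};
\node at (2.8,3) {\small$(b,W_0)$};
\node at (4.2,1) {\small$(a,W_1)$};
\node at (6.55,0.45) {\small$(b,W_1)$};
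\end{tikzpicture}
\caption{sketch of the shocks (bold), the fans (grey) and the values of $(c,W)$.}\label{fig}
\end{figure}

\subsection{Blow up of the velocity}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The solution.} Let $\Omega=\{t>0,\ 0<x<X_\infty\}$. Define $u=W/G(c)$, where
\begin{equation}\label{sol}
(c,W)=\begin{cases}
(b,\ W_0)&\text{if } S_0(x)\leq t,\\[1mm]
(a,\ W_{n+1})&\text{if } \alpha_n(x)\leq t<S_n(x),\\[1mm]
\Big(C\Big(\dfrac{W_{n+1}\,t}{x-x_{2n+1}}\Big),\ W_{n+1}\Big)&\text{if } \beta_n(x)\leq t<\alpha_n(x),\\[3mm]
(b,\ W_{n+1})&\text{if } S_{n+1}(x)\leq t<\beta_n(x).
\end{cases}
\end{equation}
Since $S_N=0$ on $[0,x_{2N}]$, Lemma \ref{order} shows that these regions form a partition of $\Omega$,
that only finitely many of them meet $\{x\leq x_{2N}\}$, and that the segments separating them are
disjoint in $\Omega$.

\emph{Entropy inequalities.} Near any point of $\Omega$, the pair $(u,c)$ is therefore one of the
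following:
\begin{itemize}
\item a constant state;
\item the rarefaction of Proposition \ref{fan}, with $y=x_{2n+1}$ and $w=W_{n+1}$;
\item the shock of Proposition \ref{shock}, with $y=x_{2n}$ and $s=B\,G(b)/W_n=A\,G(a)/W_{n+1}$.
\end{itemize}
The inequality \eqref{ent} is local, so it holds in $\Omega$.

\emph{Data.} For fixed $t>0$ and small $x$, we have $(u,c)=(u_0,b)$. For fixed $x$ and small $t$, the
second line of \eqref{sol} applies if $x_{2n}<x<x_{2n+1}$, and the fourth line applies if
$x_{2n+1}<x<x_{2n+2}$. Thus the data \eqref{ourdata} are attained almost everywhere, and in $L^1_{loc}$
by dominated convergence. The restriction of $(u,c)$ to $t\leq T$ is a weak entropy solution.

\emph{Blow up.} Consider the triangles $\Delta_n=\{(t,x)\in\Omega:\ t<S_n(x)\}$. Their width is
$\theta^{2n}X_\infty$, and their height $S_n(X_\infty)$ is positive and at most
$M\theta^{2n}X_\infty/u_0$. So they shrink to the corner $(0,X_\infty)$, and each of them contains all
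points of $\Omega$ close enough to that corner. In $\Delta_n$ we have $u\geq W_{n+1}/\max G$, which
tends to $+\infty$ by Lemma \ref{amp}.

\emph{Regularity.} Outside $\Delta_n$ there are finitely many regions and $u\leq W_n/\min G$. This
proves (i). Along any line $t=\mathrm{const}$ or $x=\mathrm{const}$ in $\Omega\cap\{x\leq x_{2N}\}$,
the variation of $c$ is at most $2N|b-a|$, and $W$ is monotone with values in $[W_0,W_N]$. Since
$u=W/G(c)$, this proves (ii).
\end{proof}

\begin{remark}
The same proof reaches the critical exponent $1/3$ of \cite{BGJP}. In the $n$-th pair of waves, replace
$a$ by $a_n=b+(a-b)(n+1)^{-1/3}$ and $A,B,R$ by the corresponding $A_n,B_n,R_n$, and set
$W_{n+1}=R_nW_n$. Lemma \ref{order} still holds, because $1\leq A_n,B_n\leq M$. Now
$|D(c)|\geq\frac12\min|f''|\,|c-a_n|\,|c-b|$ between $a_n$ and $b$, so the proof of Lemma \ref{amp} gives
\[
R_n-1\geq\frac{\min|f''|\,\min|G''|}{12\,M\max G}\;\frac{|b-a|^3}{n+1}.
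\]
Hence $W_n\to+\infty$, and all conclusions of Theorem \ref{main} remain true. The $p$-variation sums of
the new datum $c_0$ are at most $2\sum_n|a_n-b|^p$, which is finite for $p>3$. In other words,
$c_0\in BV^s$ for every $s<1/3$.
\end{remark}

\section{Conclusion}

We end with three comments on the scope of the argument.

\begin{itemize}
\item The signs of $f''$ and $G''$ were used only on $J$, which can be any short interval. So blow up
occurs as soon as there is one concentration at which $G''<0$ and $f''\neq0$.

\item Neither (H2) nor the analyticity used in \cite{BGJ10} to discuss $R>1$ plays any role. Assumption
(H4) follows from (H1) and (H3): by Lemma \ref{amp}, $W$ jumps across the shock, while it is constant
along rarefaction curves.

\item The longer route of \cite{BGJ10} also yields an auxiliary theorem, on existence and uniqueness
among piecewise Lipschitz solutions when $c_0$ alternates between two values at finitely many arbitrary
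points. We do not reprove it. The blow up theorem asserts the existence of suitable data and of a
solution, and \eqref{ourdata} and \eqref{sol} provide both.
\end{itemize}

\end{document}
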